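\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\dsum}{d_{\rm sum}}
\newcommand{\En}{\mathsf{H}}
\newcommand{\In}{\mathsf{I}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Fewer than Two Instantaneous Relays per User Achieve the Full Degrees of Freedom of Fully Connected Gaussian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a $K$-user Gaussian interference channel assisted by instantaneous (zero-delay) relays. The network is acyclic and fully connected: each relay hears all sources and all earlier relays, and each destination hears all sources and all relays. Known schemes need $K(K-1)$ single-antenna relays to reach the interference-free value of $K$ Degrees of Freedom (DoF). We determine the exact number. For almost all constant gains, $K$ DoF are achievable if and only if there are at least
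\[
2K-\left\lfloor \frac{1+\sqrt{8K+1}}{2}\right\rfloor
\]
relays. More generally, we give a necessary and sufficient condition for $K$ DoF with arbitrary numbers of relay antennas. The achievable scheme uses memoryless compute-and-forward relays and neutralizes the interference over a finite field. The converse holds for all codes, linear or not. We also show that $N$ relay antennas add $\Theta(\min\{N,K\})$ DoF to the $K/2$ of the interference channel. Finally, even when the relays do not hear one another, $O(K\log(1/\epsilon))$ single-antenna relays achieve $(1-\epsilon)K$ DoF.
\end{abstract}

\section{Introduction}

Relays can cancel interference as well as forward data, and it is natural to ask how many of them are needed to cancel all of it. Without relays, the $K$-user Gaussian Interference Channel (IC) has $K/2$ Degrees of Freedom (DoF) for almost all gains \cite{HMN,CJ,Motahari}, half of what $K$ separate links would give. The question is well understood for layered networks, in which no source reaches a destination directly. Scalar amplify-and-forward neutralizes all interference with $K(K-1)+1$ relays \cite{Rankov}. Two relays suffice for two users \cite{Gou}, and aligned network diagonalization achieves $K$ DoF with the minimum possible number of $K$ relays \cite{SA}.

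Direct links make the problem harder, because part of the interference bypasses the relays. In fact, relays with a processing delay do not increase the DoF of a fully connected network \cite{CJrelay}. This has motivated the study of {\em instantaneous} relays, whose output may depend on the symbol currently received \cite{EHM}. General networks of such nodes, operating in a fixed order, are treated in \cite{Baik,Fong}. Lee and Jafar \cite{LeeJafar} showed that one instantaneous relay raises the DoF of the two-user IC from $1$ to at least $3/2$; see \cite{LTC} for general antenna configurations. They also explained how the model arises when a few intelligent relays are placed among oblivious repeaters. If the intelligent relays sit at different depths of such a network, each of them also hears the ones upstream.

For $K$ users, a single relay with $K$ jointly processed antennas can neutralize all interference \cite{HoJ}. With distributed single-antenna relays, the smallest sufficient number that we are aware of is $K(K-1)$, one relay per cross link \cite[Prop.~5]{IRbounds}. Bounds for frequency-selective channels, with and without coordination among the relay antennas, are given in \cite{Bafghi}. Cooperative outer bounds only show that a linear number of relays is necessary. The gap between linear and quadratic, which \cite{SA} closed for layered networks, has therefore remained when direct links are present. In this paper we ask: {\em What is the minimum number of distributed relays that gives $K$ DoF in a fully connected network?} We also ask a second question: {\em Is a linear number of relays useful even if the relays cannot hear one another?}

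\subsection{Contributions}

\subsubsection{Full DoF in the fully connected network}
We associate a Young diagram with the antenna configuration of the relays, and prove that $K$ DoF are achievable exactly when the diagram has at most $K$ boxes (Theorem~\ref{thm:main}). For single-antenna relays the threshold is $2K-\sqrt{2K}+O(1)$.

The scheme converts the Gaussian network into a deterministic finite-field network by Compute-and-Forward (CoF) \cite{Nazer}, and then removes the interference by linear operations over the field. This architecture was used by Hong and Caire for two-user networks \cite{HongCaire}. We combine it with the monomial constellations of \cite{Motahari,NW,SA}, which makes every finite-field channel state available at once. States can then be matched, as in ergodic alignment and neutralization \cite{Ergodic,Jeon}. The new ingredient is the matching itself: the links between relays in one state carry out the joint processing that cancels the direct links of the other state.

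The converse shows that a code with $K$ DoF must map each input to its output in a nearly additive way, and then obtains a contradiction from a determinant identity. One step adapts the proof of the entropic Balog--Szemer\'edi--Gowers lemma \cite{Tao,GGMT}.

\subsubsection{Fewer relays and isolated relays}
With $N\le K$ relay antennas we achieve $K/2+N/4$ DoF, whether or not the relays hear one another. The gain over $K/2$ is optimal up to an absolute constant factor (Theorem~\ref{thm:gain}). If the relays do not hear one another, each additional group of $K$ relays halves our bound on the distance from $K$ DoF (Theorem~\ref{thm:isolated}).

\subsection{Organization}
Section~\ref{sec:pre} gives the model and the background results. Section~\ref{sec:full} states the main theorem and proves achievability, first over a finite field and then for the Gaussian network. Section~\ref{sec:few} treats fewer relays and isolated relays, and Section~\ref{sec:con} concludes. The converses are in the appendices.

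\section{Preliminaries}\label{sec:pre}

{\it Notation:} We write $[1:k]=\{1,\ldots,k\}$, which is empty if $k\le0$. Channel matrices and vectors are in boldface, and $\m I$ is the identity matrix. The floor $\fl{\cdot}$ acts entrywise. Logarithms are in base $2$.

\subsection{System Model}

There are $K\ge2$ single-antenna sources, $K$ single-antenna destinations, and $L$ relays with $N$ antennas in total. Relay $\ell$ owns antennas $a_{\ell-1}+1,\ldots,a_\ell$, where $0=a_0<a_1<\cdots<a_L=N$. Let $\Ac=\{a_0,\ldots,a_L\}$. This partition divides $N\times N$ matrices into blocks. We denote by $\Tc$ the space of block lower triangular matrices:
\begin{equation}\label{eq:T}
\Tc=\{\m T:\ T_{rr'}=0 \text{ whenever } r\le a<r' \text{ for some } a\in\Ac\}.
\end{equation}
The subspace with zero diagonal blocks is $\Tc_0$. One channel use is described by
\begin{equation}\label{eq:model}
\m y_R=\m F\m x+\m C\m s+\m z_R,\qquad \m y=\m H\m x+\m G\m s+\m z .
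\end{equation}
Here $\m x\in\RR^K$ and $\m s\in\RR^N$ are sent by the sources and the relays, while $\m y_R\in\RR^N$ and $\m y\in\RR^K$ are received by the relays and the destinations. The noise is i.i.d.\ $\mathcal N(0,1)$. We write $\m f_r$ for row $r$ of $\m F$ and $\m g_r$ for column $r$ of $\m G$.

In the {\em fully connected} network, $\m C$ ranges over $\Tc_0$. In the network with {\em isolated} relays, $\m C=\m 0$. The gains are real, constant and known to all nodes. The gains of the links that are present form a vector $\theta\in\RR^\nu$, and ``almost all'' refers to Lebesgue measure on $\RR^\nu$.

Source $k$ encodes a uniform message $W_k$ for destination $k$, and the messages are independent. Each transmit antenna has average power at most $P$. The output of a relay at a given time is a function of what it has received up to and including that time. With $C_{\rm sum}(P)$ denoting the sum capacity, we define
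\[
\dsum=\limsup_{P\to\infty}\frac{C_{\rm sum}(P)}{\frac12\log P}\le K .
\]
Our lower bounds also hold for the limit inferior, and they use memoryless relays. Our upper bounds hold even if each relay may process its whole received block before transmitting.

\subsection{Monomial Constellations and Quantized Entropy}

Kleinbock and Margulis \cite{KM} proved that almost every point of a nondegenerate manifold is not very well approximable. We use the following consequence for the manifold parametrized by the monomials in $\theta$.

\begin{lemma}[\cite{KM}]\label{lem:KM}
For almost all $\theta\in\RR^\nu$ and every integer $q\ge1$, there is $\kappa>0$ such that
\[
|p(\theta)|\ge\kappa\|p\|^{-M},\qquad M=(q+1)^\nu,
\]
for every nonzero integer polynomial $p$ of degree at most $q$ in each variable. Here $\|p\|$ is the largest absolute value of a coefficient.
\end{lemma}

For a block of length $n$, signals are arrays with $n$ columns and a fixed number of rows. Let $\lambda=\frac n2\log P$. In the following standard facts, the implied constants depend on neither $n$ nor $P\ge1$.
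\begin{itemize}
\item[(E1)] If $U$ is a single row with $\mathbb E\|U\|^2=O(nP)$, then $H(\fl U)\le\lambda+O(n)$.
\item[(E2)] If the $\m M_i$ are fixed matrices and $V-\sum_i\m M_iU_i$ has bounded entries, then $H(\fl V\mid\fl{U_1},\fl{U_2},\ldots)=O(n)$.
\item[(E3)] If $\m M$ is a fixed matrix and $Z$ is standard Gaussian noise independent of $U$, then $I(U;\m MU+Z\mid\fl U)=O(n)$.
\end{itemize}
Fact (E1) is the maximum entropy bound. In (E2), each entry of $\fl V$ has boundedly many possible values. Fact (E3) is the capacity bound for a Gaussian channel whose input lies in a known unit cube.

\section{Full DoF in the Fully Connected Network}\label{sec:full}

Define the Young diagram
\begin{equation}\label{eq:Y}
\Yc=\bigcup_{a\in\Ac}\,[1:K-a]\times[1:K-N+a]\ \subseteq\ [1:K]^2 .
\end{equation}

\begin{theorem}\label{thm:main}
For almost all gains of the fully connected network, $\dsum=K$ if $|\Yc|\le K$, and $\dsum<K$ if $|\Yc|>K$.
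\end{theorem}
\begin{IEEEproof}
Achievability follows from Lemmas~\ref{lem:pair} and~\ref{lem:cof} below. See Appendix~\ref{app:conv} for the converse.
\end{IEEEproof}

If $N<K$, the terms $a=0$ and $a=N$ of (\ref{eq:Y}) contain a full column and a full row, so that $|\Yc|\ge2K-1>K$. Hence $|\Yc|\le K$ implies $N\ge K$.

\begin{corollary}\label{cor:single}
For almost all gains, the fully connected network with $N$ single-antenna relays has $K$ DoF if and only if
\[
N\ge N^\star(K)=2K-\left\lfloor \frac{1+\sqrt{8K+1}}{2}\right\rfloor .
\]
\end{corollary}
\begin{IEEEproof}
Here $\Ac=\{0,\ldots,N\}$. For $N\ge K$, the diagram consists of the pairs of positive integers with $i+j\le2K-N$. It has $\binom{2K-N}{2}$ boxes if $N\le2K$, and none otherwise. The largest integer $e$ with $\binom e2\le K$ is $\fl{(1+\sqrt{8K+1})/2}$, and it is at most $K$ because $K\ge2$.
\end{IEEEproof}

\begin{example}
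For $K=3,4,10,100$ we have $N^\star(K)=3,5,15,186$, whereas $K(K-1)=6,12,90,9900$. For two relays with $M_1,M_2\le K$ antennas, Theorem~\ref{thm:main} gives $K$ DoF exactly when $M_1+M_2\ge K$ and $(K-M_1)(K-M_2)\le K$. \hfill$\lozenge$
\end{example}

\begin{remark}
The links between relays do not reduce the requirement of scalar amplify-and-forward. With a diagonal gain matrix $\m\Lambda$, the end-to-end matrix is $\m H+\m G(\m I-\m\Lambda\m C)^{-1}\m\Lambda\m F$. It can be made diagonal only if the off-diagonal part of $\m H$ lies in a polynomial image of $\RR^N$. This is a null set when $N<K(K-1)$. \hfill$\lozenge$
\end{remark}

\subsection{Interference Neutralization over a Finite Field}

Let $q$ be an odd prime. A {\em subchannel} with {\em state} $\omega=(\m H,\m G,\m F,\m C)\in\FF_q^\nu$ is one noiseless use of (\ref{eq:model}) over $\FF_q$. When several subchannels are used in parallel, the relays act in the order $1,\ldots,L$. Each computes its outputs on all subchannels from its inputs on all subchannels. We call a random element {\em nearly uniform} if its total variation distance from the uniform distribution tends to $0$ as $q\to\infty$.

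\begin{definition}
An {\em $(m,b)$-scheme} consists of random states $\omega_1,\ldots,\omega_m\in\FF_q^\nu$, defined for all large primes $q$ and known to all nodes, with two properties:
\begin{itemize}
\item Each $\omega_i$ is nearly uniform. The states may depend on one another.
\item With probability tending to $1$, the $m$ parallel subchannels can deliver a total of $b$ symbols of $\FF_q$ from the sources to their own destinations without error.
\end{itemize}
\end{definition}

We first explain the role of $\Yc$. Suppose that $N\ge K$, and that the first $K$ rows of $\m F$ and the last $K$ columns of $\m G$ form invertible matrices. Define dual bases of columns $\m v_i$ and rows $\m u_j$, for $i,j\in[1:K]$, by
\begin{equation}\label{eq:dual}
\m f_r\m v_i=\delta_{r,K+1-i}\quad(1\le r\le K),\qquad
\m u_j\m g_r=\delta_{r,N-K+j}\quad(N-K<r\le N).
\end{equation}
By (\ref{eq:Y}), for every $(i,j)\in\Yc$ there is $a\in\Ac$ such that
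\begin{equation}\label{eq:blind}
\m f_r\m v_i=0\ \text{ for all } r\le a,\qquad \m u_j\m g_r=0\ \text{ for all } r>a .
\end{equation}
Let $\m\Psi$ be the $|\Yc|\times K$ matrix whose entry in row $(i,j)$ and column $k$ is $u_{j,k}v_{i,k}$.

\begin{lemma}\label{lem:alg}
The following hold over any field.
\begin{enumerate}
\item If $\m\Psi$ has full row rank, then every $K\times K$ matrix equals $\m D-\m G\m T\m F$ for some diagonal $\m D$ and some $\m T\in\Tc$.
\item Every square minor of $\m\Psi$ is a nonzero polynomial in the entries of the $\m u_j$ and $\m v_i$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Use the numbers $\m u_j\m M\m v_i$ as coordinates of a $K\times K$ matrix $\m M$. Suppose that $(i,j)\notin\Yc$, and let $r=N-K+j$ and $r'=K+1-i$. Then no $a\in\Ac$ satisfies $r\le a<r'$, so $\m g_r\m f_{r'}\in\m G\Tc\m F$ by (\ref{eq:T}). By (\ref{eq:dual}), this matrix has coordinate $1$ at $(i,j)$ and $0$ elsewhere. Thus $\m T$ can adjust the coordinates outside $\Yc$ freely, without changing those in $\Yc$. The coordinates of $\m D$ in $\Yc$ are $\m\Psi$ times the diagonal of $\m D$. This proves 1).

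For 2), take a minor with rows $(i_1,j_1),\ldots,(i_e,j_e)$ and columns $k_1,\ldots,k_e$. Set $u_{j_c,k_c}=v_{i_c,k_c}=1$ for $c\in[1:e]$, and set all other variables to $0$. The submatrix becomes the identity.
\end{IEEEproof}

Next, take two subchannels with states $(\m H,\m G,\m F,\m C)$ and $(\m H',\m G',\m F',\m C')$, and let the relays send
\begin{equation}\label{eq:swap}
\m s=\m\Lambda\m y_R+\m y_R',\qquad \m s'=\m y_R+\m\Lambda'\m y_R',
\end{equation}
where $\m\Lambda$ and $\m\Lambda'$ are block diagonal. Each relay can do this on its own.

\begin{lemma}\label{lem:swap}
Under (\ref{eq:swap}) the destinations receive
\begin{equation}\label{eq:e2e}
\m y=(\m H+\m G\m T\m F)\m x+\m G\m L\m F'\m x',\qquad
\m y'=\m G'\m L'\m F\m x+(\m H'+\m G'\m T'\m F')\m x',
\end{equation}
where $\m T,\m T'\in\Tc$ and $\m L,\m L'\in\m I+\Tc_0$ depend only on $(\m\Lambda,\m\Lambda',\m C,\m C')$. For fixed $(\m\Lambda',\m C)$, the map $(\m\Lambda,\m C')\mapsto\m T$, with $\m C'$ ranging over $\Tc_0$, is a bijection onto $\Tc$. The same holds with primed and unprimed matrices exchanged.
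\end{lemma}
\begin{IEEEproof}
Substituting (\ref{eq:model}) into (\ref{eq:swap}) repeatedly gives
\[
\begin{bmatrix}\m s\\ \m s'\end{bmatrix}
=\begin{bmatrix}\m T&\m L\\ \m L'&\m T'\end{bmatrix}
\begin{bmatrix}\m F\m x\\ \m F'\m x'\end{bmatrix},\qquad
\begin{bmatrix}\m T&\m L\\ \m L'&\m T'\end{bmatrix}
=\sum_{e=0}^{L-1}\left(\m J\begin{bmatrix}\m C&\m 0\\ \m 0&\m C'\end{bmatrix}\right)^{e}\m J,\qquad
\m J=\begin{bmatrix}\m\Lambda&\m I\\ \m I&\m\Lambda'\end{bmatrix}.
\]
The terms with $e\ge1$ contribute only matrices in $\Tc_0$. This proves the first claim and shows that the block diagonal of $\m T$ is $\m\Lambda$. For relays $\ell>\ell'$ we have
\[
\m T_{\ell\ell'}=\m C'_{\ell\ell'}+\m\Lambda_{\ell\ell}\m C_{\ell\ell'}\m\Lambda_{\ell'\ell'}+(\text{terms with } e\ge2).
\]
The last terms describe paths through intermediate relays, so they involve only blocks $\m C'_{ij}$ with $i-j<\ell-\ell'$. Hence $\m C'$ can be solved for uniquely, by induction on $\ell-\ell'$.
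\end{IEEEproof}

\begin{lemma}\label{lem:pair}
If $|\Yc|\le K$, the fully connected network has a $(2,2K)$-scheme.
\end{lemma}
\begin{IEEEproof}
Recall that $N\ge K$. Draw the following independently and uniformly:
\begin{itemize}
\item block diagonal matrices $\m\Lambda,\m\Lambda'$, matrices $\m C,\m C'\in\Tc_0$, and diagonal $K\times K$ matrices $\m D,\m D'$;
\item a pair $(\m G,\hat{\m F}')$ subject to $\m G\hat{\m F}'=\m I$;
\item a pair $(\m G',\hat{\m F})$ subject to $\m G'\hat{\m F}=\m I$.
\end{itemize}
With $\m T,\m T',\m L,\m L'$ from Lemma~\ref{lem:swap}, complete the two states by
\[
\m F=(\m L')^{-1}\hat{\m F},\quad \m F'=\m L^{-1}\hat{\m F}',\quad
\m H=\m D-\m G\m T\m F,\quad \m H'=\m D'-\m G'\m T'\m F' .
\]

{\em Decoding:} Equation (\ref{eq:e2e}) becomes $\m y=\m D\m x+\m x'$ and $\m y'=\m x+\m D'\m x'$. Destination $k$ recovers both of its symbols unless $D_{kk}D'_{kk}=1$, which has probability at most $1/q$.

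{\em Uniformity:} By symmetry it is enough to consider the first state. All full-rank $K\times N$ matrices have the same number of right inverses, so $\m G$ is uniform among them. Likewise $\hat{\m F}$ is uniform among full-rank matrices, and it is independent of $\m G$. Multiplication by $(\m L')^{-1}$ preserves this distribution. Hence $(\m G,\m F)$ is nearly uniform and independent of $(\m\Lambda,\m\Lambda',\m C,\m C',\m D)$.

By Lemma~\ref{lem:swap}, the pair $(\m D,\m T)$ is therefore uniform given $(\m G,\m F,\m C)$. The bases (\ref{eq:dual}) exist with probability tending to $1$, and their entries are jointly nearly uniform because inversion permutes the invertible matrices. Since $|\Yc|\le K$, part 2) of Lemma~\ref{lem:alg} and the Schwartz--Zippel lemma show that $\m\Psi$ has full row rank with probability tending to $1$. In that event, by part 1), $\m H$ is the image of a uniform vector under a surjective linear map. It is thus uniform given $(\m G,\m F,\m C)$.
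\end{IEEEproof}

\subsection{Compute-and-Forward for the Gaussian Network}

\begin{lemma}\label{lem:cof}
In either network model, an $(m,b)$-scheme implies $\dsum\ge b/m$ for almost all gains.
\end{lemma}
\begin{IEEEproof}
Fix $\theta$ as in Lemma~\ref{lem:KM} and a large prime $q$. Let $Q=(K+N)q$ and $M=(q+1)^\nu$. We first show that one Gaussian channel use provides $J$ parallel subchannels for each state in $\FF_q^\nu$.

\noindent{\bf Encoding:}
\begin{itemize}
\item The symbols that an antenna sends on these subchannels form $J$ functions $\varphi_0,\ldots,\varphi_{J-1}:\FF_q^\nu\to\FF_q$. Represent $\varphi_i$ modulo $q$ by the polynomial $p_i$ with degree less than $q$ in each variable and coefficients in $\{0,\ldots,q-1\}$.
\item The antenna transmits $Q^{J(M+1)}\sum_iQ^ip_i(\theta)$. The amplitude is $O(Q^{J(M+2)})$, so the power constraint allows
\begin{equation}\label{eq:J}
J=\frac{\frac12\log P}{(M+2)\log Q}-O(1).
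\end{equation}
\end{itemize}

\noindent{\bf Decoding:}
\begin{itemize}
\item A receive antenna observes $Q^{J(M+1)}\sum_iQ^i\tilde p_i(\theta)$ plus noise, where $\tilde p_i(\theta)=\sum_e\theta_e\,p_i^{(e)}(\theta)$. The sum is over its incoming links $e$, and $p_i^{(e)}$ is the polynomial of the antenna that feeds link $e$.
\item There are at most $K+N$ incoming links. So $\tilde p_i$ has degree at most $q$ in each variable and coefficients in $\{0,\ldots,Q-1\}$. The coefficients of $\sum_iQ^i\tilde p_i$ then lie in $\{0,\ldots,Q^J-1\}$, and their base-$Q$ digits give the $\tilde p_i$.
\item By Lemma~\ref{lem:KM}, distinct polynomials of this form give noiseless signals at distance at least $\kappa Q^J$. Minimum distance detection therefore succeeds at all antennas with probability at least $1-\eta_J$, where $\eta_J\to0$.
\item The receiver evaluates $\tilde p_i$ modulo $q$ at each $\omega\in\FF_q^\nu$. It obtains $\sum_e\omega_e\varphi_i^{(e)}(\omega)$, which is the output of the $i$-th subchannel with state $\omega$.
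\end{itemize}
A relay reads all its subchannel inputs from the current channel use, so it is memoryless and instantaneous.

We now allocate the subchannels. Let $\mu$ be the distribution of the tuple of $m$ states, restricted to the tuples on which the scheme succeeds. For $i=1,\ldots,m$ in turn, consider each event that fixes the $i$-th state, and scale $\mu$ down on it if necessary so that its mass is at most $q^{-\nu}$. Step $i$ removes at most the total variation distance of the $i$-th state from uniform. The remaining mass is thus $1-\epsilon_q$, with $\epsilon_q\to0$.

Use each tuple $\boldsymbol\omega$ exactly $\fl{Jq^\nu\mu(\boldsymbol\omega)/m}$ times, and send zeros on unused subchannels. No state is needed more than $J$ times. For fixed $q$, each Gaussian channel use then carries $(b/m)(1-\epsilon_q)Jq^\nu-O(1)$ symbols, all of them correctly with probability at least $1-\eta_J$.

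The resulting discrete IC is memoryless. Random coding with uniform inputs achieves the mutual information of each user, which we bound by Fano's inequality. Letting $P\to\infty$ and using (\ref{eq:J}), we obtain
\[
\dsum\ge\frac bm\,(1-\epsilon_q)\,\frac{q^\nu}{(q+1)^\nu+2}\cdot\frac{\log q}{\log((K+N)q)} .
\]
The right-hand side tends to $b/m$ as $q\to\infty$.
\end{IEEEproof}

\section{Fewer Relays and Isolated Relays}\label{sec:few}

\begin{theorem}\label{thm:gain}
In either network model, for almost all gains,
\[
\frac K2+\frac{\min\{N,K\}}{4}\le\dsum\le\left\lceil\frac K2\right\rceil+N .
\]
In particular, $\dsum-K/2=\Theta(\min\{N,K\})$ for $N\ge1$.
\end{theorem}

\begin{theorem}\label{thm:isolated}
Let $N=tK+\rho$ with integers $t\ge0$ and $0\le\rho\le K$. For almost all gains, the network with $N$ isolated single-antenna relays satisfies
\[
\dsum\ge K-2^{-t}\left(\frac K2-\frac\rho4\right).
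\]
\end{theorem}

The lower bounds follow from Lemma~\ref{lem:cof} and the two schemes below. The upper bound is proved in Appendix~\ref{app:upper}.

\subsection{A Scheme over Four Subchannels}\label{subsec:four}

Antennas beyond the first $K$ can stay silent, so we assume $N\le K$. We construct a $(4,2K+N)$-scheme.

Draw $(\m H,\m G,\m F,\m C)$ uniformly, and give subchannels $1$ and $2$ the states $(\m H\pm\m I,\m G,\m F,\m C)$. Let every node work with the sum and the difference of its signals on them, such as $\m x_\pm=\m x_1\pm\m x_2$. This yields two virtual subchannels, $+$ and $-$, with state $(\m H,\m G,\m F,\m C)$, except that $\m y_\pm$ contains the extra term $\m x_\mp$.

Draw the inter-relay matrices of subchannels $3$ and $4$ independently, with the same distribution as $\m C$. The relays apply (\ref{eq:swap}) with $\m\Lambda=\m\Lambda'=\m 0$ to the pairs $(+,3)$ and $(-,4)$. By (\ref{eq:e2e}),
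\begin{align*}
\m y_+&=\m H_+\m x_++\m G\hat{\m F}_3\m x_3+\m x_-, &
\m y_3&=\hat{\m G}_3\m F\m x_++\hat{\m H}_3\m x_3,\\
\m y_-&=\m H_-\m x_-+\m G\hat{\m F}_4\m x_4+\m x_+, &
\m y_4&=\hat{\m G}_4\m F\m x_-+\hat{\m H}_4\m x_4 .
\end{align*}
For the first pair, $\m H_+=\m H+\m G\m T\m F$ and $(\hat{\m H}_3,\hat{\m G}_3,\hat{\m F}_3)=(\m H_3+\m G_3\m T'\m F_3,\ \m G_3\m L',\ \m L\m F_3)$. The second pair is analogous.

Condition on all the inter-relay matrices. Then each triple $(\m H_\pm,\m G,\m F)$ is uniform, and each hatted triple is in bijection with the corresponding physical triple. It therefore suffices to choose nearly uniform hatted triples. We do so as follows.
\begin{itemize}
\item Draw $\hat{\m F}_3$ and $\hat{\m G}_4$ uniformly and independently. With probability tending to $1$, the leading $N\times N$ submatrices of $\m F,\m G,\hat{\m F}_3,\hat{\m G}_4$ are invertible. We assume this.
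\item Choose the unique $\hat{\m G}_3$ for which the first $N$ columns of $\m P_+=\m H_+-\hat{\m G}_3\m F$ vanish. Set $\hat{\m H}_3=\m P_++\m G\hat{\m F}_3+\m I$.
\item Choose the unique $\hat{\m F}_4$ for which the first $N$ rows of $\m P_-=\m H_-+\m G\hat{\m F}_4$ vanish. Set $\hat{\m H}_4=\m P_--\hat{\m G}_4\m F-\m I$.
\end{itemize}

{\em Uniformity:} The map $(\m H_+,\m G,\m F,\hat{\m F}_3)\mapsto(\hat{\m H}_3,\hat{\m G}_3,\hat{\m F}_3,\m F)$ is injective. Indeed, $\m G$ is the unique matrix for which the first $N$ columns of $\hat{\m H}_3-\m I-\m G\hat{\m F}_3$ vanish, and $\m P_+$ and $\m H_+$ then follow. The two ambient spaces have the same size, so the image is nearly uniform. The same argument applies to $(\m H_-,\m G,\m F,\hat{\m G}_4)\mapsto(\hat{\m H}_4,\hat{\m G}_4,\hat{\m F}_4,\m G)$, with $\m F$ recovered from the vanishing rows of $\hat{\m H}_4+\m I+\hat{\m G}_4\m F$.

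{\em Encoding and decoding:} The sources set $\m x_4=\m x_-$, and each source $k>N$ also sets $x_{3,k}=x_{+,k}$. Then $\m P_+(\m x_+-\m x_3)=\m 0$, and
\[
\m y_+-\m y_3=\m x_--\m x_3,\qquad \m y_--\m y_4=\m x_-+\m x_+,\qquad \m y_-=\m P_-\m x_-+\m x_+ .
\]
Destination $k>N$ obtains $x_{-,k}\pm x_{+,k}$ and recovers two symbols. Destination $k\le N$ also has $y_{-,k}=x_{+,k}$ and recovers three. The total is $2K+N$.

\subsection{Halving the Loss with $K$ More Isolated Relays}

Suppose that $N$ isolated relays admit an $(m,b)$-scheme. We construct a $(2m,b+mK)$-scheme for $N+K$ isolated relays. Replace each subchannel of the given scheme, with state $(\m H,\m G,\m F)$, by two subchannels:
\begin{itemize}
\item In both, the direct matrix is $(\m H+\m I)/2$, and the old relays have gains $\m G$ and $\m F$.
\item Let $\m\Theta=(\m H-\m I)/2$, and draw independent uniform invertible $K\times K$ matrices $\m G_1,\m G_2$. In subchannel $i$ the new relays have gains $\m G_i$ and $\m F_i$, where $\m F_1=\m G_2^{-1}\m\Theta$ and $\m F_2=\m G_1^{-1}\m\Theta$.
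\item Each new relay sends on each subchannel what it receives on the other.
\item The old relays add their two observations to obtain $\m F(\m x_1+\m x_2)$. They run the given scheme on these sums and send half of the resulting output $\m s$ on each subchannel.
\end{itemize}
The matrix $\m\Theta$ is invertible with probability tending to $1$. In that event, each pair $(\m G_i,\m F_i)$ is conditionally uniform among pairs of invertible matrices. Both new states are therefore nearly uniform. Since $\m G_1\m F_2=\m G_2\m F_1=\m\Theta$, we get
\[
\m y_1-\m y_2=\m x_1-\m x_2,\qquad \m y_1+\m y_2=\m H(\m x_1+\m x_2)+\m G\m s .
\]
The differences carry $mK$ symbols in total, and the sums reproduce the given scheme. This step halves $K-b/m$. Applying it $t$ times to the $(4,2K+\rho)$-scheme of Section~\ref{subsec:four} proves Theorem~\ref{thm:isolated}.

\section{Concluding Remarks}\label{sec:con}

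We have determined which relay configurations give a fully connected acyclic Gaussian network its full $K$ DoF. For single-antenna relays the minimum number is $2K-\sqrt{2K}+O(1)$. With isolated relays, for fixed $\epsilon\in(0,1/2)$ and large $K$, the number needed for $(1-\epsilon)K$ DoF is $\Theta(K)$.

Below the threshold we have determined the gain over $K/2$ only up to a constant factor. We also do not know whether the dependence on $\epsilon$ given by Theorem~\ref{thm:isolated} is optimal. Like other schemes based on monomial constellations, ours needs very high power, and good finite-SNR versions remain to be found.

\appendices

\section{Converse for Theorem~\ref{thm:main}}\label{app:conv}

\subsection{Generic Gains and Conventions}

Let $|\Yc|>K$. If $N<K$, introduce auxiliary rows $\m f_{N+1},\ldots,\m f_K$ and columns $\m g_{N-K+1},\ldots,\m g_0$, used only to define the bases (\ref{eq:dual}). Property (\ref{eq:blind}) still holds. By Fubini's theorem we may treat the auxiliary entries as additional generic gains.

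Choose $K+1$ distinct boxes of $\Yc$, and denote the corresponding pairs $(\m u_j,\m v_i)$ by $(\m u^p,\m v^p)$ for $p=0,\ldots,K$. For almost all gains, every entry of these vectors is nonzero and
\begin{equation}\label{eq:Delta}
\Delta=\det\big[\ \m u^p\m H\m v^p\quad u^p_1v^p_1\quad\cdots\quad u^p_Kv^p_K\ \big]_{p=0}^{K}\ne0 .
\end{equation}
To see this, note that matrix inversion preserves null sets. So the entries are almost surely nonzero, and by part 2) of Lemma~\ref{lem:alg} so are the cofactors of the first column. The $\m u^p\m H\m v^p$ are distinct coordinates of $\m H$. Thus $\Delta$ is a nonzero linear function of $\m H$.

Fix such gains and suppose that $\dsum=K$. Then there is a sequence of codes with $P\to\infty$, error probability tending to $0$, and $\sum_kH(W_k)=(K-o(1))\lambda$. We write $\En$ and $\In$ for entropy and mutual information divided by $\lambda$. The symbols $\approx$, $\lesssim$ and $\gtrsim$ hide terms that vanish along the sequence.

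We say that $U$ {\em nearly determines} $V$ if $\En(\fl V\mid\fl U)\approx0$. This relation is transitive. By (E2), the arrays nearly determined by $U$ are closed under fixed linear combinations and bounded perturbations.

Let $X$ and $S$ be the blocks sent by the sources and the relays. Let $\bar Y=\m HX+\m GS$, so that the destinations receive $Y=\bar Y+Z$. Define
\[
A=\fl X,\qquad B=\fl{\bar Y},\qquad \xi=(A,B),\qquad \xi_k=(A_k,B_k),
\]
where the subscript $k$ selects a row.

\subsection{Consequences of Full DoF}

By Fano's inequality, (E3) and (E1),
\[
\En(W_k)\lesssim\In(W_k;Y_k)\lesssim\In(W_k;B_k)\le\En(B_k)\lesssim1 .
\]
The left-hand sides sum to $K-o(1)$, so $\En(W_k)\approx1$ and $\En(B_k\mid W_k)\approx0$. Moreover, $Y$ is a function of $(\m FX+Z_R,\m HX+Z)$. Hence (E3) gives $K\lesssim\In(X;Y)\lesssim\En(A)$. Since $\En(A_k)\lesssim1$ and $A_k$ is a function of $W_k$, we get $\En(A_k)\approx1$ and $\En(W_k\mid A_k)\approx0$. In summary,
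\begin{equation}\label{eq:basic}
\En(A)\approx K,\qquad \En(A_k)\approx1,\qquad \En(B_k\mid A_k)\approx0 .
\end{equation}

Let $\Pi^pA=A-\m v^pA_1/v^p_1$. This linear map annihilates $\m v^p$, and the first row of its output is zero. We claim that
\begin{equation}\label{eq:claim}
\Pi^pA\ \text{ nearly determines }\ \m u^p(B-\m HA).
\end{equation}
Take $a$ from (\ref{eq:blind}), and let $\m F_a$ consist of the first $a$ rows of $\m F$. The array $E=\m u^p(\bar Y-\m HX)=\m u^p\m GS$ involves only the first $a$ relay antennas. Because $a\in\Ac$, these antennas form whole relays, which hear only the sources and one another. So $E$ is a function of $\m F_aX$ plus the noise at those antennas. Therefore
\[
\En(\fl E\mid\fl{\m F_aX})=\In(\fl E;X\mid\fl{\m F_aX})+\En(\fl E\mid X)\approx0,
\]
by (E3) for the first term and (\ref{eq:basic}) for the second. Finally, $\m F_a\m v^p=\m 0$ gives $\m F_aX=\m F_a\Pi^pX$, which is nearly determined by $\Pi^pA$. This proves (\ref{eq:claim}).

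\subsection{Near Additivity}

In this subsection we write $\m u,\m v,\Pi$ for $\m u^0,\m v^0,\Pi^0$. Let
\[
R=\big(\fl{\Pi A},\ \fl{\m u(B-\m HA)}\big).
\]
By (E1) and (\ref{eq:claim}), $\En(R)\lesssim K-1$. Let $\xi'=(A',B')$ be a conditionally independent copy of $\xi$ given $R$. Then
\begin{equation}\label{eq:pairent}
\En(\xi,\xi')=2\En(\xi)-\En(R)\gtrsim K+1 .
\end{equation}
Put $t=A_1'-A_1$ and $\delta=B'-B$. The two copies have the same value of $R$, so the arrays
\begin{equation}\label{eq:bounded}
A'-A-\m v\,t/v_1\qquad\text{and}\qquad \m u\delta-(\m u\m H\m v)\,t/v_1
\end{equation}
have bounded entries. By (\ref{eq:basic}), $(A,t)$ nearly determines $(\xi,\xi')$, so $\En(A,t)\gtrsim K+1$. Each of $A_1,\ldots,A_K,t$ has entropy $\lesssim1$. Writing $A_{-k}$ for the rows of $A$ other than $k$, we conclude that
\begin{equation}\label{eq:indep}
\In(A_k;A_{-k}\mid t)\approx0,\qquad \En(A_k,t)\approx2 .
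\end{equation}

By (\ref{eq:basic}) and the first array in (\ref{eq:bounded}), $(t,A_k)$ nearly determines $\delta_k$ for every $k$. By the second array and $u_k\ne0$, the pair $(t,A_{-k})$ also nearly determines $\delta_k$. Thus
\[
\En(\delta_k\mid t)\le\En(\delta_k\mid t,A_k)+\En(\delta_k\mid t,A_{-k})+\In(A_k;A_{-k}\mid t)\approx0 .
\]
It follows that $t$ nearly determines $D=\xi'-\xi$, so $\En(D)\lesssim1$. By (\ref{eq:pairent}), $\En(\xi\mid D)=\En(\xi,\xi')-\En(D)\gtrsim K$. Also, $A_k'-A_k$ nearly determines $t$ because $v_k\neq0$. Together with (\ref{eq:basic}) and (\ref{eq:indep}), this gives
\begin{equation}\label{eq:cond}
\En(A\mid D)\gtrsim K,\qquad \En(A_k\mid D)\gtrsim1,\qquad \En(\xi_k,\xi_k')\gtrsim2 .
\end{equation}

Now take copies $(\xi^\pi,\xi'^\pi)$ of $(\xi,\xi')$ that are conditionally i.i.d.\ given $D$, one for each permutation $\pi$ of $\{0,\ldots,K\}$. We claim that for $\pi\ne\sigma$ and every $k$,
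\begin{equation}\label{eq:additive}
A_k^\pi-A_k^\sigma\ \text{ nearly determines }\ B_k^\pi-B_k^\sigma .
\end{equation}
This is the step modeled on \cite{Tao,GGMT}. All copies have the same difference $D$, so
\[
\Gamma=\xi_k^\pi-\xi_k^\sigma=\xi_k'^\pi-\xi_k'^\sigma .
\]
By submodularity and (\ref{eq:basic}),
\[
\En(\Gamma)+\En(\Gamma,\xi_k^\pi,\xi_k'^\pi)\le\En(\Gamma,\xi_k^\pi)+\En(\Gamma,\xi_k'^\pi)
=\En(\xi_k^\pi,\xi_k^\sigma)+\En(\xi_k'^\pi,\xi_k'^\sigma)\lesssim4 .
\]
By conditional independence and (\ref{eq:cond}),
\[
\En(\Gamma,\xi_k^\pi,\xi_k'^\pi)\ge\En(\xi_k^\pi,\xi_k'^\pi)+\En(\xi_k^\sigma\mid D)\gtrsim3 .
\]
Hence $\En(\Gamma)\lesssim1$. The first component of $\Gamma$ alone satisfies $\En(A_k^\pi-A_k^\sigma)\ge\En(A_k^\pi\mid D)\gtrsim1$. This proves (\ref{eq:additive}).

\subsection{The Contradiction}

For each permutation $\pi$ define a row vector and a column vector by
\[
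\boldsymbol\alpha_\pi={\rm sgn}(\pi)\Big(\prod_{k=1}^Ku_k^{\pi(k)}\Big)\m u^{\pi(0)},\qquad
\boldsymbol\beta_\pi=\Big(\prod_{k=1}^Kv_k^{\pi(k)}\Big)\m v^{\pi(0)} .
\]
The Leibniz expansion of (\ref{eq:Delta}) gives $\sum_\pi\boldsymbol\alpha_\pi\m H\boldsymbol\beta_\pi=\Delta$. If $\sigma$ is obtained from $\pi$ by exchanging the values at $0$ and $k$, then
\begin{equation}\label{eq:pairing}
\alpha_{\sigma,k}=-\alpha_{\pi,k},\qquad \beta_{\sigma,k}=\beta_{\pi,k}.
\end{equation}

Let $\tau$ be a row that is uniform on $[1:\fl{\sqrt P}]^n$ and independent of everything else. Define
\[
\Omega=\big(\fl{A^\pi-\boldsymbol\beta_\pi\tau}\big)_\pi .
\]
By (E1), $\En(\Omega)\lesssim K\,(K+1)!$. By (\ref{eq:cond}),
\[
\En(\Omega\mid\tau)=\En\big((A^\pi)_\pi\big)\ge\sum_\pi\En(A^\pi\mid D)\gtrsim K\,(K+1)! .
\]
Hence $\In(\tau;\Omega)\approx0$, and so $\En(\tau\mid\Omega)\approx1$.

On the other hand, $\Omega$ nearly determines each of the following three rows.
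\begin{itemize}
\item $\Sigma_1=\sum_\pi\boldsymbol\alpha_\pi B^\pi$. For each $k$, group the permutations into pairs as in (\ref{eq:pairing}). Then $\Sigma_1$ is a sum of terms $\alpha_{\pi,k}(B_k^\pi-B_k^\sigma)$. Since $\beta_{\pi,k}=\beta_{\sigma,k}$, the difference $A_k^\pi-A_k^\sigma$ is a function of $\Omega$, and (\ref{eq:additive}) applies.
\item $\Sigma_2=\sum_\pi\boldsymbol\alpha_\pi(B^\pi-\m HA^\pi)$. With $p=\pi(0)$, the vectors $\boldsymbol\alpha_\pi$ and $\boldsymbol\beta_\pi$ are multiples of $\m u^p$ and $\m v^p$. Thus $\Pi^pA^\pi=\Pi^p(A^\pi-\boldsymbol\beta_\pi\tau)$, and (\ref{eq:claim}) applies.
\item $\Sigma_3=\sum_\pi\boldsymbol\alpha_\pi\m H(A^\pi-\boldsymbol\beta_\pi\tau)$. This follows from (E2).
\end{itemize}
But $\Sigma_1-\Sigma_2-\Sigma_3=\Delta\,\tau$ with $\Delta\ne0$. So $\En(\tau\mid\Omega)\approx0$, a contradiction. We conclude that $\dsum<K$. \hfill\IEEEQED

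\section{Upper Bound in Theorem~\ref{thm:gain}}\label{app:upper}

We use the standard argument for the $K/2$ bound \cite{HMN,CJ}, with the relay observations as side information. Let $\tilde Y_R=\m FX+Z_R$ and $\tilde Y=\m HX+Z$. All relay signals are functions of $\tilde Y_R$, so $Y_k$ is a function of $(\tilde Y_k,\tilde Y_R)$. Let $\Bc=[1:\lceil K/2\rceil]$ and $W=(W_1,\ldots,W_K)$. Fano's inequality, applied to $W$ and to $W_\Bc$, gives
\begin{align*}
H(W)&\le I(W;\tilde Y_\Bc,\tilde Y_R)+I(W;\tilde Y_{\Bc^c}\mid\tilde Y_\Bc,\tilde Y_R,W_\Bc)+o(\lambda)\\
&\le(|\Bc|+N)\lambda+h(\tilde Y_{\Bc^c}\mid\tilde Y_\Bc,W_\Bc)-h(Z_{\Bc^c})+o(\lambda).
\end{align*}
For almost all gains, $\m H_{\Bc,\Bc^c}$ has full column rank. From $(\tilde Y_\Bc,W_\Bc)$ we can then reconstruct $X_{\Bc^c}$, and hence $\tilde Y_{\Bc^c}$, up to Gaussian noise of bounded variance. The difference of differential entropies is therefore at most $O(n)$, and $\dsum\le\lceil K/2\rceil+N$. \hfill\IEEEQED

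\end{document}
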